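\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}

\title[Foliations of hyperbolic ends with particles]{Constant Gauss curvature foliations of hyperbolic ends with particles by Perron's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen and Schlenker that a hyperbolic end with particles of angles less than $\pi$ has a unique foliation by constant Gauss curvature surfaces. The leaf of curvature $K$ is obtained directly, as the boundary of the smallest convex neighborhood of the pleated boundary with curvature at least $K$. The argument takes place in one fixed end. It uses convexity, the maximum principle, and the interior regularity of the Monge--Amp\`ere equation in the plane.
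\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma$ is a closed oriented surface with marked points $p_1,\dots,p_n$, and $\theta_1,\dots,\theta_n$ are angles in $(0,\pi)$.

\subsection{Hyperbolic ends with particles}

A non-degenerate hyperbolic end with particles is a hyperbolic cone-manifold $M\cong\Sigma\times(0,\infty)$ whose singular lines, the \emph{particles} $\{p_i\}\times(0,\infty)$, have angles $\theta_i$. It is complete at $\infty$, and at $0$ it is bounded by a concave pleated surface $\partial_0M$ orthogonal to the particles (Definition \ref{df:end}). The basic examples come from removing the convex core of a quasifuchsian manifold with particles \cite{MoS}.

\subsection{Foliations by $K$-surfaces}

We give a new proof of the following result of Chen and Schlenker \cite[Theorem 1.3]{CS}.

\begin{theorem}\label{tm:main}
Let $M$ be a non-degenerate hyperbolic end with particles. For every $K\in(-1,0)$ there is exactly one closed surface of constant curvature $K$ in $M$. These surfaces foliate $M$. They tend to $\partial_0M$ as $K\to-1$ and to infinity as $K\to0$. In particular, $M$ has just one foliation by surfaces of constant curvature in $(-1,0)$.
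\end{theorem}

As in \cite{CS}, the surfaces are embedded, separate $\partial_0M$ from infinity, and are orthogonal to the particles (Definition \ref{df:K}). The proof also shows that, away from the particles, each leaf is smooth with bounded principal curvatures and depends continuously on $K$ in the $C^\infty$ topology (the $C^2$ topology is used in \cite{CS}). If $K=-1/\cosh^2a$, the points of the leaf are at distance between $a-c$ and $a$ from $\partial_0M$, where $c$ depends only on $M$.

Without particles the theorem is due to Labourie \cite{Lab91}, and other proofs are given in \cite{BBZ,Sm}. With particles, the only proof we know is that of \cite{CS}. It considers all ends at once and shows that a map from the product of two Teichm\"uller spaces to the space of ends is a homeomorphism. This requires Toulisse's theorem on minimal Lagrangian maps between cone surfaces \cite{Tou}, the continuity of those maps \cite{CS2}, two other parametrizations of the space of ends, and the duality with de Sitter spacetimes. An extension of Labourie's compactness theorem \cite{Lab89} to cone-manifolds then controls the convergence of the leaves. None of this is used below. The results of \cite{CS} on grafting and on de Sitter spacetimes are not discussed here.

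\subsection{The leaves as smallest convex sets}

We intersect all the convex neighborhoods of $\partial_0M$ whose boundary has curvature at least $K$ in the viscosity sense. This form of Perron's method is due to Clarke and Smith \cite{ClS}, who build on Harvey and Lawson \cite{HL} and apply it to the Plateau problem. Two further points have to be addressed in an end with particles.
\begin{itemize}
\item The intersection must be orthogonal to the particles. On a cone of angle less than $\pi$ a convex function is almost radial, so comparison with one paraboloid suffices.
\item The intersection must not touch $\partial_0M$, whose bending may be arbitrarily large. At a definite distance from the two surfaces, the difference of the distance functions to them satisfies a uniformly elliptic inequality, and Hopf's barrier keeps them apart.
\end{itemize}
Minimality then shows that the leaves are nested and leave no gaps, and uniqueness follows by touching a competitor with leaves. The one analytic result that we quote is Theorem \ref{tm:MA}, which concerns a non-singular Euclidean disc.

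Several smaller ideas are also borrowed. Comparison with parallel surfaces is used in \cite{BBZ,CS}. Proposition \ref{pr:dist} extends \cite[Lemma 2.6]{CS}, and is likewise proved by looking at the first distance at which it could fail. Moving a maximum away from a cone point by a small perturbation is a device of Jeffres \cite{Jef}, and running Hopf's argument with support functions is due to Calabi \cite{Cal}.

\subsection{Outline of the paper}

Section 2 gives the definitions and two lemmas on convex functions on a cone. Section 3 studies the distance to a convex subset of $M$. The leaves are constructed in Section 4, and Theorem \ref{tm:main} is proved in Section 5.

\section{Background material}

\subsection{Klein charts}

Let $\EE_\theta$ be the Euclidean cone of angle $\theta\in(0,\pi)$, and let $r$ be the distance to its vertex $0$. The local model $\HH^3_\theta$ of a particle is obtained by gluing the two faces of a wedge of angle $\theta$ in $\HH^3$. In the Klein model,
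\[
\HH^3_\theta=\{(x,z)\in\EE_\theta\times\R:\ r^2+z^2<1\}.
\]
Geodesics are straight segments, the singular line is the axis $r=0$, and the planes orthogonal to it are the planes $z=\mathrm{const}$. A \emph{Klein chart} at a point identifies a neighborhood of it with a neighborhood of the origin in this model or, if the point is regular, in the Klein model of $\HH^3$.

By a \emph{geodesic} we mean either a geodesic whose interior avoids the particles, or an arc of a particle. Shortest paths are of this kind, because the cone angles are less than $2\pi$.

We write $\kappa$ for the product of the principal curvatures of a surface, so that its Gauss curvature is $K=\kappa-1$. For a graph $z=u(x)$ in a Klein chart, the second fundamental form with respect to the normal pointing out of $\{z\ge u\}$ is a positive multiple of $D^2u$, and
\begin{equation}\label{eq:kappa}
\kappa(u)=\frac{\det D^2u}{\Phi(x,u,Du)},\qquad
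\Phi(x,z,\xi)=\left(\frac{1+|\xi|^2-(z-x\cdot\xi)^2}{1-|x|^2-z^2}\right)^2 .
\end{equation}
We only need to know that $\Phi$ is smooth, positive, invariant under rotations about the axis, and equal to $1$ at $(0,0,0)$.

\subsection{Hyperbolic ends with particles and $K$-surfaces}

We spell out the definition of \cite[Section 2.3]{CS}.

\begin{definition}\label{df:end}
A \emph{non-degenerate hyperbolic end with particles} is a cone-manifold $M\cong\Sigma\times(0,\infty)$, modelled on $\HH^3_{\theta_i}$ along $\{p_i\}\times(0,\infty)$ and on $\HH^3$ elsewhere, with metric completion $\bar M\cong\Sigma\times[0,\infty)$. The boundary $\partial_0M=\Sigma\times\{0\}$ has the following properties.
\begin{enumerate}
\item[(E1)] It is concave: no geodesic segment in $M$ has both endpoints on $\partial_0M$.
\item[(E2)] It is pleated: each point $y\in\partial_0M$ off the particles is interior to a geodesic segment $\gamma\subset\partial_0M$, which lies in every local support plane at $y$ (that is, in the flat face of every half-ball of $M$ centered at $y$).
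\item[(E3)] It is totally geodesic and orthogonal to the particles near their feet: there $\bar M$ is the half-space $\{z\le0\}$ of a Klein chart.
\end{enumerate}
\end{definition}

The segment in (E2) lies in a bending line or in a flat piece. We do not assume that $M$ extends across $\partial_0M$. Since $\bar M$ is a complete, locally compact length space, its closed bounded subsets are compact.

\begin{definition}\label{df:K}
A \emph{$K$-surface} is a closed connected embedded surface $S\subset M$ that separates $\partial_0M$ from infinity, is $C^2$ with Gauss curvature $K$ off the particles, and is \emph{orthogonal} to the particles. The last condition means that, in a Klein chart at each of its singular points, $S$ is the graph of a function $u$ which is $C^2$ off the vertex and satisfies $u=o(r)$.
\end{definition}

No convexity is assumed. See Remark \ref{rk:conv} for the comparison with the conventions of \cite{CS}.

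\subsection{The Monge--Amp\`ere equation in the plane}

A convex function $u$ is a \emph{viscosity solution} of $\det D^2u=F(x,u,Du)$ if $\det D^2\varphi\ge F(x,\varphi,D\varphi)$ wherever a $C^2$ function $\varphi$ touches $u$ from above, and the reverse inequality holds wherever a convex $C^2$ function touches $u$ from below.

\begin{theorem}[Alexandrov, Caffarelli]\label{tm:MA}
Let $D'\Subset D$ be discs in $\R^2$, and let $F$ be a smooth positive function on $\bar D\times[-A,A]\times\R^2$. Every convex viscosity solution $u:D\to[-A,A]$ of $\det D^2u=F(x,u,Du)$ is smooth. Each derivative of $u$ is bounded on $D'$ independently of $u$, and uniformly as $F$ ranges over a $C^\infty_{loc}$-compact family of such functions.
\end{theorem}

This is the classical interior theory. The slope of $u$ is locally bounded, so $\det D^2u$ lies locally between two positive constants. In dimension two this forces strict convexity \cite{Ale}, with a modulus that is uniform by compactness. Caffarelli's $C^{1,\alpha}$ estimate \cite{Ca1,Ca3} makes the right-hand side H\"older continuous, his $C^{2,\alpha}$ estimate \cite{Ca2} then applies, and the Schauder estimates give the rest. See \cite[Chapters 2 and 4]{Fig} for an exposition.

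\subsection{Convex functions on a cone}

A function on a disc of $\EE_\theta$ centered at $0$ is \emph{convex} if it is continuous, and convex along the segments that avoid $0$.

\begin{lemma}\label{lm:cone}
Let $u$ be such a function, with $u(0)=0$. Then $u\ge0$, and $u>0$ off the vertex if $u$ is strictly convex. For small $s>0$,
\begin{equation}\label{eq:round}
\max_{r=s\cos(\theta/2)}u\ \le\ \min_{r=s}u ,
\end{equation}
and the slope of $u$ on the circle $r=s$ is at most $(2/s)\max_{r\le2s}u$.
\end{lemma}

\begin{proof}
Let $x$ be at distance $s$ from $0$. Cutting the cone along the ray through $x$ gives a convex sector, since $\theta<\pi$. The chord between the two copies of $x$ is a geodesic loop on which $u\le u(x)$, and its midpoint is at distance $s\cos(\theta/2)$ from $0$. Repeating the construction from the midpoint, and so on, gives $u(x)\ge u(0)=0$. The inequality is strict if $u$ is strictly convex.

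It follows that $u$ is non-decreasing along rays. The loop crosses every ray at distance at least $s\cos(\theta/2)$ from $0$, which gives \eqref{eq:round}. The slope bound is convexity along the segments of length $s/2$ issuing from $x$.
\end{proof}

The next lemma says that when two convex surfaces touch, even on a particle, the inner one is at least as curved as the outer one.

\begin{lemma}\label{lm:touch}
In a Klein chart, let $u_1\ge u_2$ be convex functions that vanish at $0$ and are $C^2$ at regular points. If $0$ is singular, assume that $u_1=o(r)$. If $\kappa(u_1)\le k_1$ and $\kappa(u_2)\ge k_2>0$ at regular points, then $k_1\ge k_2$.
\end{lemma}

\begin{proof}
If $0$ is regular, then $Du_1=Du_2$ and $D^2u_1\ge D^2u_2\ge0$ there, and the result follows from \eqref{eq:kappa}.

Suppose that $0$ is singular. By Lemma \ref{lm:cone}, $u_2>0$ off the vertex, and $Du_1$ and $Du_2$ tend to $0$ at the vertex. Fix small $\delta,s>0$. For $\eta>0$ small enough, the function
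\[
(1-\delta)u_2-u_1+\eta r
\]
is negative on the circle $r=s$. It vanishes at $0$ and is positive nearby, so its maximum over $r\le s$ is attained at a regular interior point. There $D^2u_1\ge(1-\delta)D^2u_2$, because $D^2r\ge0$. Hence
\[
k_1\Phi(x,u_1,Du_1)\ge(1-\delta)^2k_2\Phi(x,u_2,Du_2).
\]
Let $s\to0$, and then $\delta\to0$.
\end{proof}

\section{Convex subsets of hyperbolic ends with particles}

\begin{definition}
A \emph{convex set} in $\bar M$ is a compact set $C\supset\partial_0M$ that contains every geodesic with endpoints in $C$. It is a \emph{body} if it contains a neighborhood of $\partial_0M$. A body is \emph{$k$-convex} if every $C^2$ surface that touches $\partial C$ from inside $C$ at a regular point has $\kappa\ge k$ at that point.
\end{definition}

By (E1), $\partial_0M$ is a convex set. We write $\rho_C$ for the distance to $C$, and set $N_t(C)=\{\rho_C\le t\}$. When $C=\partial_0M$ we simply write $\rho$ and $N_t$.

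\subsection{The distance to a convex set}

\begin{proposition}\label{pr:dist}
Let $C$ be a convex set. Then $\rho_C$ is convex along the geodesics of $M\setminus C$. Each point of $M\setminus C$ has a unique shortest path to $C$, which is an arc of a particle if the point is singular.
\end{proposition}

We first treat the local model.

\begin{lemma}\label{lm:wedge}
If a compact set $Q\subset\HH^3_\theta$ contains every geodesic with endpoints in $Q$, then $d(\cdot,Q)$ is convex.
\end{lemma}

\begin{proof}
Given a regular point $q$, wrap a wedge $W\subset\HH^3$ of angle $\theta'\in(\theta,\pi)$ around the axis, with $q$ on its bisector. Since $W$ is convex, the preimage $Q'\subset W$ of $Q$ is convex in $\HH^3$. A shortest path turns around the axis by at most $\theta/2$, so near $q$ we have $d(\cdot,Q)=d(\cdot,Q')$, which is convex. Convexity along the axis follows by continuity.
\end{proof}

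\begin{proof}[Proof of Proposition \ref{pr:dist}]
We proceed in three steps.

\step{1} \emph{$\rho_C$ is convex near $C$.} Let $o\in C$. If $o$ is on a particle, then near $o$ the function $\rho_C$ is the distance to the intersection of $C$ with a small ball or half-ball of $\HH^3_\theta$, and Lemma \ref{lm:wedge} applies.

Otherwise, let $5\delta$ be less than the distance from $o$ to the particles. Let $q\notin C$ be within $\delta$ of $o$, and let $y$ be a nearest point of $C$. The exponential map at $q$ immerses an open ball $\beta\subset\HH^3$ of radius $\rho_C(q)$ isometrically in $M\setminus C$, and sends a point $\tilde y\in\partial\beta$ to $y$. Let $P$ be the plane tangent to $\beta$ at $\tilde y$. A geodesic entering $\beta$ at $\tilde y$ becomes a geodesic leaving $C$ at $y$. It never returns to $C$, by convexity, and it meets no particle before time $3\delta$. So the immersion extends, still avoiding $C$, to the open half-ball of radius $3\delta$ centered at $\tilde y$ and bounded by $P$. Thus $\rho_C\ge d(\cdot,P)$ near $q$, with equality at $q$. A continuous function with such a convex support function at every point is convex.

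\step{2} \emph{If $\rho_C$ is convex on $\{0<\rho_C<T\}$, the second assertion holds at each point $q$ with $\rho_C(q)=T$.} Suppose that $q$ is regular and has two shortest paths to $C$. They are not opposite, since their union would be a geodesic leaving $C$ and returning to it. So they make an angle in $(0,\pi)$. If instead $q$ is singular and a shortest path leaves the particle, cut a neighborhood of $q$ open along the half-plane containing this path. Its two copies again make an angle in $(0,\pi)$, since $\theta<\pi$.

In both cases, join the points at a small distance $s$ from $q$ on the two paths by a chord. We have $\rho_C=T-s$ at its endpoints, and its length is less than $2s$. It therefore lies in $\{0<\rho_C<T\}$, so $\rho_C\le T-s$ at its midpoint. But the midpoint is at distance less than $s$ from $q$, a contradiction. Finally, $C$ meets each particle in an initial segment, so only one direction along a particle leads to $C$.

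\step{3} \emph{Under the same hypothesis, $\rho_C$ is convex near $q$.} Let $q'$ be the point at a small distance $s$ from $q$ on its shortest path. The set $Q=N_{T-s}(C)\cap\bar B(q',s/2)$ is convex in a Klein chart at $q$. By uniqueness, the shortest paths from points near $q$ are close to the one from $q$, so they cross the level $T-s$ inside $Q$. Hence $\rho_C=T-s+d(\cdot,Q)$ near $q$. This is convex, by Lemma \ref{lm:wedge} if $q$ is singular.

\smallskip
By Step 1, the hypothesis of Step 2 holds for some $T>0$. By Step 3 and the compactness of $\{\rho_C=T\}$, there is no largest such $T$.
\end{proof}

It follows that $N_t(C)$ is a body for every $t>0$, and that $\rho_C$ is $C^1$ at the regular points outside $C$. Moreover, if a shortest path is prolonged away from $C$, then $\rho_C$ keeps growing at unit speed along it, being convex and $1$-Lipschitz. The prolongation is thus still a shortest path, so it cannot run into a particle that does not contain it. It therefore extends to an infinite geodesic, which we call a \emph{normal ray} of $C$.

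Each point outside $C$ lies on exactly one normal ray, which depends continuously on the point. In particular the normal rays of $\partial_0M$ identify $M$ with $\Sigma_1\times(0,\infty)$, where $\Sigma_1=\{\rho=1\}$ and the second coordinate is $\rho$. From now on, the $z$-axis of a Klein chart at a point of $M$ is taken along the normal ray of $\partial_0M$ through that point, with $z$ increasing towards $\partial_0M$.

\subsection{The boundary of a body}

\begin{lemma}\label{lm:graph}
Let $C$ be a body. Each normal ray of $\partial_0M$ meets $\partial C$ exactly once. In a Klein chart at a point of $\partial C$, the body is $\{z\ge u(x)\}$ for a convex function $u$ with $u(0)=0$ and $u=O(r)$.
\end{lemma}

\begin{proof}
A normal ray meets $C$ in an initial segment; call its last point $y$. Take a small ball in $C$ centered on the ray, close to $\partial_0M$, and develop a neighborhood of the segment between this ball and $y$. The geodesics from $y$ to the ball lie in $C$, and they cover a neighborhood of each intermediate point of the ray. So $y$ is the only point of $\partial C$ on the ray.

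In a Klein chart at $y$, and for small $z_0>0$, the body contains a neighborhood of $(0,z_0)$ and misses a neighborhood of $(0,-z_0)$. By convexity it meets each nearby vertical segment in an interval $[u(x),z_0]$, where $u$ is convex along segments and bounded above by a multiple of $r$. Since $C$ is closed, $u$ is also lower semicontinuous, hence continuous at $0$. The lower bound on $u$ follows from Lemma \ref{lm:cone} if $y$ is singular, and from a support plane if $y$ is regular.
\end{proof}

So $\Sigma_1=\partial N_1$ is a closed connected surface, and the boundary of any body is the graph of a continuous function on $\Sigma_1$.

\begin{remark}\label{rk:conv}
Since $M\cong\Sigma_1\times\R$, these graphs are isotopic to $\Sigma\times\{1\}$ by \cite{Wal}, as is required of surfaces in \cite{CS}. Conversely, a surface that is concave in the sense of \cite{CS} bounds a body. Near a particle it is a Lipschitz graph, by Lemmas \ref{lm:graph} and \ref{lm:cone}, and for such a graph the orthogonality of \cite[Definition 2.4]{CS} means $u=o(r)$. So Definition \ref{df:K} includes the surfaces considered there.
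\end{remark}

\subsection{Parallel surfaces}

\begin{lemma}\label{lm:par}
Let $q$ be a regular point of $M$.
\begin{enumerate}
\item Let $C$ be a body not containing $q$, let $y$ be its nearest point, and let $\tau=\tanh\rho_C(q)$. Suppose that near $y$ the surface $\partial C$ is smooth off the particles and orthogonal to them. Then $y$ is regular and $\rho_C$ is smooth near $q$. If $\lambda_1,\lambda_2$ are the principal curvatures of $\partial C$ at $y$, the eigenvalues of $\Hess\rho_C$ at $q$ are $0$ and
\begin{equation}\label{eq:mu}
\mu_i=\frac{\lambda_i+\tau}{1+\tau\lambda_i},\qquad i=1,2 .
\end{equation}
\item There is a smooth function $d_\gamma\ge\rho$ near $q$, equal to $\rho$ at $q$, whose Hessian at $q$ has eigenvalues $0$, $\tanh\rho(q)$ and $\coth\rho(q)$.
\item For every $t>0$, the body $N_t$ is $\tanh^2t$-convex.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the first variation formula, the only normal ray issuing from a point where $\partial C$ is orthogonal to a particle is that particle. So $y$ is regular. Develop a neighborhood of the segment $[y,q]$ into $\HH^3$. Near $q$, the function $\rho_C$ becomes the distance to a smooth convex surface, and \eqref{eq:mu} is the usual formula for parallel surfaces.

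(2) The nearest point $y\in\partial_0M$ is off the particles, by (E3). Step 1 above provides a half-ball centered at $y$ and orthogonal to $[y,q]$. Its flat face contains the segment $\gamma$ of (E2). Develop this half-ball together with a neighborhood of $[y,q]$, and let $d_\gamma$ be the distance to $\gamma$ in $\HH^3$.

(3) Let $\rho(q)=t$ and $0<s<t$. Develop the shortest path from $q$ to $N_s$, and let $P$ be the support plane of $N_s$ orthogonal to this path. Then $\rho\ge s+d(\cdot,P)$ near $q$, with equality at $q$. So a surface touching $\partial N_t$ from inside at $q$ has principal curvatures at least $\tanh(t-s)$. Let $s\to0$.
\end{proof}

\section{The construction of $K$-surfaces}

In this section we fix $a>0$ and set $k=\tanh^2a$.

\begin{proposition}\label{pr:exist}
There is a smallest $k$-convex body. Its boundary is a $(k-1)$-surface, which off the particles is smooth and has positive, bounded principal curvatures.
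\end{proposition}

We first solve the problem with the obstacle $N_\varepsilon$, and then show that the obstacle is not touched when $\varepsilon$ is small.

\subsection{Perron's method with an obstacle}

For $0<\varepsilon<a$, let $C=C^\varepsilon$ be the intersection of all the $k$-convex bodies containing $N_\varepsilon$. One of them is $N_a$, so $C$ is a body and $N_\varepsilon\subset C\subset N_a$. In a Klein chart at a point of $\partial C$ we write $C=\{z\ge u\}$.

The body $C$ is itself $k$-convex, as in \cite[Lemma 3.3]{ClS}. Indeed, let $\varphi$ touch $u$ from above at a regular point $x_0$. After adding $|x-x_0|^4$, we may assume that $x_0$ is the only contact point. For each $\eta>0$, some body $C'$ of the family misses the point $(x_0,u(x_0)-\eta)$. Over a fixed small disc, lower the graph of $\varphi$ until it first meets $\partial C'$. It is lowered by at most $\eta$, so the contact point tends to $(x_0,u(x_0))$ as $\eta\to0$. Since $\kappa\ge k$ at the contact point, $\kappa(\varphi)\ge k$ at $x_0$.

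\begin{lemma}\label{lm:reg}
Near any point $y\in\partial C\setminus N_\varepsilon$, the surface $\partial C$ is orthogonal to the particles, and off them it is smooth, with $\kappa=k$ and bounded principal curvatures.
\end{lemma}

\begin{proof}
Take a Klein chart at $y$ that misses $N_\varepsilon$.

\step{1} \emph{Let $\varphi$ be a convex function on a small closed disc $D$, with graph in the chart. Suppose that it is $C^2$ with $\kappa(\varphi)\ge k$ at regular points, and that $\varphi<u$ on $\partial D$. Then $\varphi\le u$ on $D$.}

Remove from $C$ the set $R=\{x\in D,\ u(x)\le z<\varphi(x)\}$. What remains is compact and contains $N_\varepsilon$. A geodesic with endpoints in $C\setminus R$ lies in $C$. If it entered $R$, it would contain an arc lying below the graph of $\varphi$ with both endpoints on that graph, which is impossible as $\varphi$ is convex. So $C\setminus R$ is a body. It is $k$-convex, because a surface touching it from inside touches either $C$ or $\{z\ge\varphi\}$ from inside. By minimality, $R$ is empty.

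\step{2} \emph{Regular points.} Suppose that a convex $C^2$ function $\varphi$ touches $u$ from below at a regular point $x_0$, with $\kappa(\varphi)>k$ there. Choose $\eta$, then $s$, then $\delta\in(0,\eta s^2)$ small. The function $\varphi-\eta|x-x_0|^2+\delta$ on the disc $|x-x_0|\le s$ contradicts Step 1. Since $C$ is also $k$-convex, $u$ is a viscosity solution of $\det D^2u=k\Phi(x,u,Du)$. It is smooth by Theorem \ref{tm:MA}.

\step{3} \emph{Singular points.} Let $y$ be on a particle of angle $\theta$. Near the origin, the paraboloids $r^2+\delta$ have $\kappa$ close to $4$. If $\min_{r=s}u>s^2$ for some small $s$, then such a paraboloid with small $\delta>0$ contradicts Step 1. So $\min_{r=s}u\le s^2$, and \eqref{eq:round} gives
\[
0\le u\le\frac{r^2}{\cos^2(\theta/2)} .
\]
In particular $\partial C$ is orthogonal to the particle.

Now let $x_0$ be at a small distance $s$ from the vertex. Unroll the cone and put $v(x)=s^{-2}u(x_0+sx)$ for $|x|<1/2$. These functions are uniformly bounded, and they solve
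\[
\det D^2v=k\,\Phi(x_0+sx,\,s^2v,\,sDv).
\]
The right-hand side tends to the constant function $k$ in $C^\infty_{loc}$ as $s\to0$. So Theorem \ref{tm:MA} bounds $D^2u(x_0)=D^2v(0)$, and with it the principal curvatures.
\end{proof}

\subsection{The distance to the pleated boundary}

\begin{lemma}\label{lm:off}
There is $\varepsilon_0>0$ such that $C^\varepsilon\supset N_{\varepsilon_0}$ for all $\varepsilon\in(0,a)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of regular points with $a+1<\rho<a+3$. It is connected, by the product structure of $M$. We will bound from below the function
\[
w=\rho-\rho_C .
\]
On $\Omega$ it is $C^1$, and we have $w\ge\varepsilon$ and $\rho_C\ge1$, because $N_\varepsilon\subset C\subset N_a$. All the constants below are independent of $\varepsilon$.

\step{1} \emph{A lower bound near the particles.} Take the chart of (E3) at the foot of a particle, and let $v=\nu(r-\delta)^2$ for $r\le4\delta$. The eigenvalues of $D^2v$ are at most $2\nu$. We can therefore fix $\nu,\delta>0$ so small that, for $0\le t\le4\nu\delta^2$, the graph of $v-t$ has $\kappa<k$ wherever $D^2v\ge0$.

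For these $t$, consider the compact sets $E_t=\{v-t\le z\le0\}$, which stay away from $r=4\delta$. The set $E_0$ lies in $\partial_0M$, hence in the interior of $C$. Suppose that there is a first $t$ for which $E_t$ meets $\partial C$. Then the graph of $v-t$ touches $\partial C$ from inside. The contact point is not on the axis: there $v$ has a strict local maximum, whereas by Lemma \ref{lm:cone} the body lies locally above the horizontal plane through that point. At a regular contact point we would have $D^2v\ge0$ and $\kappa\ge k$, which is also excluded.

So $C$ contains $E_{4\nu\delta^2}$, and hence a ball of $\bar M$ of fixed radius $2m_0<1$ about the foot. The normal rays of $\partial_0M$ that start within $m_0$ of the foot stay in $C$ for time $m_0$, so $w\ge m_0$ on them from then on. These rays fill a fixed neighborhood of the particle. (If $n=0$, apply the same argument to a flat disc of $\partial_0M$, which exists because the bending lamination has empty interior.)

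\step{2} \emph{An elliptic inequality.} Put $\Lambda=2/(k\tanh^21)$. For a unit vector $e$, put
\[
L_ef=\Delta f+(\Lambda-1)\Hess f(e,e).
\]
We claim that if $q\in\Omega$ and $w(q)>\varepsilon$, then there are a unit vector $e$ at $q$ and a smooth function $\tilde w\ge w$ near $q$, equal to $w$ at $q$, such that
\begin{equation}\label{eq:ell}
L_e\tilde w\le\Lambda\,(w+|\nabla w|)\quad\text{at }q .
\end{equation}

The point of $C$ nearest to $q$ is not in $N_\varepsilon$, since otherwise $\rho(q)\le\rho_C(q)+\varepsilon$. So Lemmas \ref{lm:reg} and \ref{lm:par}(1) apply. With $\lambda_1\le\lambda_2$ we have $\lambda_1\lambda_2=k$, hence $\lambda_1<1$ and $\mu_1<1$. By \eqref{eq:mu},
\[
\mu_1-\tau=\frac{\lambda_1(1-\tau^2)}{1+\tau\lambda_1}\ge\frac{\lambda_1(1-\tau^2)}{2},
\qquad
\frac1\tau-\mu_2=\frac{1-\tau^2}{\tau(1+\tau\lambda_2)}\le\frac{\lambda_1(1-\tau^2)}{k\tau^2}.
\]
Since $\tau=\tanh\rho_C\ge\tanh1$, this gives
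\begin{equation}\label{eq:lin}
\Lambda\mu_1+\mu_2\ge\Lambda\tanh\rho_C+\coth\rho_C .
\end{equation}

Let $\tilde w=d_\gamma-\rho_C$, with $d_\gamma$ as in Lemma \ref{lm:par}(2). Let $e$ be a unit eigenvector of $\Hess d_\gamma$ for the eigenvalue $\tanh\rho$. Then $L_ed_\gamma=\Lambda\tanh\rho+\coth\rho$. As $e$ is orthogonal to $\nabla\rho$,
\[
\Hess\rho_C(e,e)\ge\mu_1\bigl(1-\langle e,\nabla\rho_C\rangle^2\bigr)\ge\mu_1-|\nabla w| .
\]
Together with \eqref{eq:lin}, this yields
\[
L_e\tilde w\le\Lambda(\tanh\rho-\tanh\rho_C)+(\coth\rho-\coth\rho_C)+\Lambda|\nabla w| .
\]
Now \eqref{eq:ell} follows, because $\rho\ge\rho_C$, $\tanh$ is $1$-Lipschitz and $\coth$ is decreasing.

\step{3} \emph{Hopf's barrier.} Let $\bar B(o,s')\subset\Omega$ be isometric to a ball of $\HH^3$, and suppose that $w\ge m>0$ on a smaller ball $\bar B(o,s)$. With $d=d(\cdot,o)$, set
\[
h=m\bigl(e^{-Ad^2}-e^{-As'^2}\bigr).
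\]
On the shell $s\le d\le s'$ we have $L_eh\ge me^{-Ad^2}(4A^2s^2-O(A))$, uniformly in $e$. So we can fix $A$ such that $L_eh>\Lambda(h+|\nabla h|)$ there for every $e$.

We have $w\ge h$ on the boundary of the shell. Suppose that $w-h$ has a negative minimum at an interior point $q$. Then $\nabla w=\nabla h\ne0$ at $q$, so $q$ is not a minimum point of $w$, and $w(q)>\varepsilon$. The function $\tilde w-h$ also has a local minimum at $q$. Thus, at $q$,
\[
L_eh\le L_e\tilde w\le\Lambda(w+|\nabla w|)\le\Lambda(h+|\nabla h|),
\]
a contradiction. So $w\ge h$ on the shell.

Consider the points of $\Omega$ near which $w$ has a positive lower bound independent of $\varepsilon$. They form an open set, which is non-empty by Step 1. With a point $o$ it contains every ball $B(o,s')$ as above, so it is also closed, and it equals $\Omega$. By Step 1 and compactness, $w\ge\varepsilon_0>0$ on the whole surface $\{\rho=a+2\}$.

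Finally, let $y\in\partial C$ be the origin of a normal ray of $C$; such points are dense in $\partial C$. Along this ray $\rho\le\rho(y)+\rho_C$, that is, $w\le\rho(y)$. The ray crosses $\{\rho=a+2\}$, so $\rho(y)\ge\varepsilon_0$. Hence $C\supset N_{\varepsilon_0}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:exist}]
By Lemma \ref{lm:off}, the body $C^\varepsilon$ does not depend on $\varepsilon<\varepsilon_0$. Every body contains some $N_\varepsilon$, so this is the smallest $k$-convex body. Its boundary misses $N_\varepsilon$ for $\varepsilon<\varepsilon_0$, so Lemma \ref{lm:reg} applies at each of its points.
\end{proof}

\section{Foliations of hyperbolic ends with particles by $K$-surfaces}

For $a>0$, let $C_a$ be the smallest $\tanh^2a$-convex body, and let $S_a=\partial C_a$. This is a $K$-surface with $K=-1/\cosh^2a$, and $K$ increases from $-1$ to $0$ as $a$ goes from $0$ to $\infty$.

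\subsection{The position of the leaves}

\begin{lemma}\label{lm:pos}
There is a constant $c$ such that, for all $a,t>0$:
\begin{enumerate}
\item $C_a$ lies in the interior of $C_{a+t}$;
\item $C_{a+t}\subset N_t(C_a)$;
\item $a-c\le\rho\le a$ on $S_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The body $C_{a+t}$ is $\tanh^2a$-convex, so it contains $C_a$. The boundaries are disjoint by Lemma \ref{lm:touch}.

(2) Let $k=\tanh^2a$ and $\tau=\tanh t$, and let $H=\lambda_1+\lambda_2$ on $S_a$. By Lemma \ref{lm:par}(1), $\partial N_t(C_a)$ is smooth off the particles, and its curvature satisfies
\begin{equation}\label{eq:push}
1-\kappa=\frac{(1-k)(1-\tau^2)}{1+\tau H+k\tau^2}.
\end{equation}
Since $H\ge2\sqrt k$, this gives
\[
\kappa\ge\left(\frac{\sqrt k+\tau}{1+\tau\sqrt k}\right)^2=\tanh^2(a+t).
\]
So $N_t(C_a)$ is a $\tanh^2(a+t)$-convex body, and it contains $C_{a+t}$.

(3) We already know that $C_a\subset N_a$. For the lower bound we may assume that $a>1$. Let $t>0$ be the distance from $S_a$ to $C_1$. Then $N_t(C_1)$ touches $S_a$ from inside. Its boundary is orthogonal to the particles, by Lemma \ref{lm:cone}, because $N_t(C_1)$ contains the balls of radius $t$ about the singular points of $S_1$. Let $H_1$ be an upper bound for $H$ on $S_1$. Lemma \ref{lm:touch} and \eqref{eq:push} give
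\[
\frac1{\cosh^2a}\ \ge\ \inf_{\partial N_t(C_1)}(1-\kappa)\ \ge\ \frac{1}{(2+H_1)\cosh^21\,\cosh^2t}.
\]
Hence $t\ge a-c$ for a constant $c$, and $\rho\ge t$ on $S_a$.
\end{proof}

\begin{corollary}\label{cr:fol}
The surfaces $S_a$ foliate $M$. Off the particles they depend continuously on $a$ in the $C^\infty$ topology.
\end{corollary}

\begin{proof}
Let $q\in M$, and let $a=\inf\{b:q\in C_b\}$. By Lemma \ref{lm:pos}(3), $0<a<\infty$. For every $t>0$ we have $q\in C_{a+t}\subset N_t(C_a)$, so $q\in C_a$. For $0<t<a$, follow the normal ray of $C_{a-t}$ through $q$ for a further distance $t$. The point reached is outside $N_t(C_{a-t})$, hence outside $C_a$. Letting $t\to0$ shows that $q\in S_a$.

In $M=\Sigma_1\times(0,\infty)$, write $S_a$ as the graph of a continuous function $f_a$. For each $\sigma\in\Sigma_1$, the map $a\mapsto f_a(\sigma)$ is strictly increasing by Lemma \ref{lm:pos}(1), and we have just seen that it is onto $(0,\infty)$. Therefore $(\sigma,a)\mapsto(\sigma,f_a(\sigma))$ is a homeomorphism from $\Sigma_1\times(0,\infty)$ to $M$.

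In a Klein chart at a regular point of $S_a$, the convex functions describing $S_b$ converge uniformly as $b\to a$. By Theorem \ref{tm:MA}, they converge smoothly.
\end{proof}

\subsection{The uniqueness of $K$-surfaces}

\begin{proposition}\label{pr:uniq}
If $K=-1/\cosh^2a$, then $S_a$ is the only $K$-surface in $M$.
\end{proposition}

\begin{proof}
Let $S$ be a $K$-surface, and let $U$ be the component of $\bar M\setminus S$ containing $\partial_0M$. Let $a_-\le a_+$ be the least and greatest parameters of the leaves that meet $S$.

In a Klein chart at a point of $S\cap S_{a_+}$, the two surfaces are graphs of functions $u\ge u_+$. The set $U$ is locally $\{z>u\}$, since the exterior of $C_{a_+}$ is connected to infinity without crossing $S$. As $\kappa(u)=1+K>0$, either $u$ or $-u$ is convex. It must be $u$. At a regular point this follows from $D^2u\ge D^2u_+>0$. At a singular point it follows from Lemma \ref{lm:cone}, since $u\ge u_+>0$ off the vertex. Lemma \ref{lm:touch} now gives $\tanh^2a\ge\tanh^2a_+$.

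The regular part of $S$ is connected and has $\kappa>0$, so $S$ is convex everywhere with respect to the normal pointing out of $U$. The interior of $C_{a_-}$ is connected and misses $S$, so it lies in $U$. Thus $S_{a_-}$ touches $S$ from inside, and Lemma \ref{lm:touch} gives $\tanh^2a_-\ge\tanh^2a$.

Hence $a_-=a=a_+$. The closed surface $S$ is contained in the connected surface $S_a$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
The surface of curvature $K$ exists by Proposition \ref{pr:exist} and is unique by Proposition \ref{pr:uniq}. These surfaces foliate $M$ by Corollary \ref{cr:fol}, and their limits as $K\to-1$ and $K\to0$ are given by Lemma \ref{lm:pos}(3). Any other foliation by $K$-surfaces has the same leaves, by Proposition \ref{pr:uniq}.
\end{proof}

\end{document}
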